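\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bc}{\mathbf c}
\newcommand{\ba}{\mathbf a}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\title{The parabolic $(1,p)$-Laplace system: gradient continuity for borderline data and an explicit modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that weak solutions of the parabolic $(1,p)$-Laplace system have a continuous spatial gradient under borderline assumptions, for all $p\in(1,\infty)$ and in all dimensions. The coefficients need only have Dini mean oscillation in space. The force term satisfies a Dini--Morrey condition, which admits the Lorentz space $L^{n+2,1}$. In the subcritical range, the solution need only lie in the critical space $L^{n(2-p)/p}$. Each of these three conditions is sharp in its scale. For H\"older-type data we also give an explicit modulus of continuity that is valid across the facet. It is doubly logarithmic in general, and logarithmic for solutions that are H\"older continuous in time with an exponent above $1/2$. The main tool is a Gaussian estimate near the points where the gradient is almost maximal.
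\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^n$ be open, $n\ge2$, $N\ge1$, $1<p<\infty$ and $\Omega_T=\Omega\times(0,T)$. We study maps $u\colon\Omega_T\to\R^N$ that solve the parabolic $(1,p)$-Laplace system
\begin{equation}\label{model}
\partial_tu-\dv\Big(\frac{Du}{|Du|}+|Du|^{p-2}Du\Big)=f,
\end{equation}
or more generally the system with Uhlenbeck structure
\begin{equation}\label{sys}
\partial_tu-\dv\Big(\big[a_1(x,t)+a_p(x,t)\phi(|Du|_\gamma)\big]\frac{Du\,\gamma}{|Du|_\gamma}\Big)=f.
\end{equation}
Here $\phi(s)$ behaves like $s^{p-1}$, the matrix $\gamma=\gamma(x,t)$ is positive definite, and $|\xi|_\gamma^2=\xi\gamma:\xi$. Put
\[p_c=\frac{2n}{n+2},\qquad \varsigma_c=\frac{n(2-p)}{p}.\]
Tsubouchi \cite[Theorem 1.2]{T} proved that $Du$ is continuous under three hypotheses:
\begin{itemize}
\item $a_1,a_p$ are Lipschitz in $x$, and $\gamma$ is Lipschitz in $(x,t)$;
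\item $f\in L^r(0,T;L^q(\Omega))$ with $n/q+2/r<1$;
\item $u\in L^\varsigma_{\rm loc}$ for some $\varsigma>\varsigma_c$, if $p\le p_c$.
\end{itemize}
That theorem gives no modulus of continuity. We replace all three hypotheses by their sharp endpoint versions, and we give an explicit modulus.

\subsection{Literature overview and our strategy}
For $p=2$, the operator in \eqref{model} arises in the theory of Bingham fluids \cite{DL}. Its ellipticity ratio is of order $|Du|^{1-p}$ near the facet $\{Du=0\}$, so it is not uniformly parabolic there. Before \cite{T}, gradient continuity was obtained for the stationary system in \cite{T1} and for scalar parabolic equations in \cite{T2,T3}. Those proofs show that a truncated gradient is H\"older continuous, with an exponent depending on the truncation level. The method comes from widely degenerate problems \cite{BDGP}, where the loss of quantitative information is also a known issue \cite{S}. We are not aware of an earlier explicit modulus for \eqref{model} with $N\ge2$, or of a continuity result for it with borderline data.

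More is known for the $p$-Laplace system, that is, for $a_1=0$. H\"older continuity of the gradient is due to DiBenedetto and Friedman \cite{DF}; see also \cite{DB}. For $p>p_c$, Kuusi and Mingione treated Dini-type coefficients \cite{KM1} and force terms in $L^{n+2,1}$ \cite{KM2}. Dong and Zhu \cite{DZ} studied singular scalar equations with measure data. B\"ogelein, Duzaar, Gianazza, Liao and Scheven \cite{BDGLS} proved Schauder estimates for bounded solutions and all $p>1$. Local boundedness for $p\le p_c$ and $\varsigma>\varsigma_c$ is studied in \cite{BDGL}. There it is noted that for $p=p_c$ no extra integrability is needed in the scalar model case, and the corresponding question for systems is left open.

Our proof rests on one oscillation estimate for solutions with bounded gradient. As in \cite{DF,T}, it has a degenerate case and a non-degenerate case.

The new step is in the degenerate case. Let $v$ solve a system with frozen coefficients, and suppose that $\sup|Dv|$ hardly drops in a small cylinder. Then $D^2v$ is small on the set where $|Dv|$ is almost maximal. Consequently, a function that cuts off $Dv$ near one suitably chosen matrix $\xi$ is almost a subsolution of a heat equation whose coefficients do not depend on $x$. Testing it against the Gaussian kernel of that equation shows that $Dv$ is close to $\xi$ at an earlier time. This takes the place of De Giorgi's oscillation lemma, and it loses only powers of the ellipticity ratio. Carrying the closeness forward in time costs an exponential factor, which produces the second logarithm in our modulus.

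The non-degenerate case is a quantitative form of the $A$-caloric approximation of \cite{DM}, with coefficients measured by their mean oscillation as in \cite{DK}. The same oscillation estimate, applied at large gradient levels, gives the gradient bound by a point selection in the spirit of \cite{PQS}. We use the results of \cite{T} only qualitatively, to obtain approximate solutions with continuous gradient.

\subsection{Notations}
We write $z=(x,t)$ and $Q_r(z)=B_r(x)\times(t-r^2,t]$, and omit the centre when it is the origin or is clear. The parabolic distance is $d(z,z')=|x-x'|+|t-t'|^{1/2}$. Averages are denoted by $\fint_E$ or $(\cdot)_E$. Suprema and oscillations are essential ones.

Unless stated otherwise, the positive constants $c,C$ depend only on $n,N,p$ and on $L,\varpi$ introduced below. They may also occur as exponents. For a parameter $\delta\le1/2$, we absorb constant factors into $\delta^{-C}$.

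\subsection{Structural assumptions and the definition of a weak solution}
Fix $L\ge1$. The triple $\bc=(a_1,a_p,\gamma)$ is measurable, $\gamma$ is symmetric, and
\begin{equation}\label{coef}
0\le a_1\le L,\qquad L^{-1}\le a_p\le L,\qquad L^{-1}I\le\gamma\le LI.
\end{equation}
The function $\phi\in C([0,\infty))\cap C^1((0,\infty))$ satisfies $\phi(0)=0$ and
\begin{gather}
L^{-1}s^{p-2}\le\phi'(s)\le Ls^{p-2},\label{phi1}\\
|\phi'(s')-\phi'(s)|\le s^{p-2}\varpi\big((s'-s)/s\big)\quad\text{for }0<s\le s'\le2s.\label{phi2}
\end{gather}
Here $\varpi$ is concave and non-decreasing on $[0,\infty)$, with $\varpi(0+)=0$ and $\varpi(\tau)\ge\tau$. We call $\varpi$ \emph{linear} if $\varpi(\tau)=L\tau$. This is the case for $\phi(s)=s^{p-1}$ with $L=L(p)$.

In the notation of \cite{T}, $\phi(s)=sg_p(s^2)$. Condition \eqref{phi2} is a scale-invariant form of the continuity of $g_p'$ assumed there, and it is the one point where we ask for more than \cite{T}. In proving that a bounded gradient is continuous, we use it only on compact subsets of $(0,\infty)$, where it is automatic.

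Let $F(\bc,\xi)=a_1|\xi|_\gamma+a_p\int_0^{|\xi|_\gamma}\phi$, and let $\partial F$ denote its subdifferential in $\xi\in\R^{N\times n}$.

\begin{definition}
Let $f\in L^1_{\rm loc}$. A map $u\in L^\infty_{\rm loc}(0,T;L^2_{\rm loc})\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc})$ is a \emph{weak solution} of \eqref{sys} if there is a measurable $\sigma$ with $\sigma\in\partial F(\bc,Du)$ a.e.\ and $\partial_tu-\dv\sigma=f$ in the sense of distributions.
\end{definition}

We take $\bc$ and $f$ to be defined on $\R^{n+1}$, and measure them by
\[
\omega(r)=\sup_{y,t}\Big(\fint_{B_r(y)}\big|\bc(x,t)-(\bc(\cdot,t))_{B_r(y)}\big|^2dx\Big)^{1/2}+\sup_z\,r\fint_{Q_r(z)}|f|,
\qquad \I(r)=\int_0^r\omega(\rho)\frac{d\rho}\rho.
\]
Data given only in $\Omega_T$ are reduced to this case by a cut-off, which replaces $\omega(r)$ by $C(\omega(r)+r)$ for small $r$.

\subsection{Main results and plan of the paper}
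\begin{theorem}\label{main}
Let $1<p<\infty$, and assume \eqref{coef}--\eqref{phi2}. Suppose that $\gamma$ is continuous and $\I(1)<\infty$. Let $u$ be a weak solution of \eqref{sys}. If $p<p_c$, assume also that $u\in L^{\varsigma_c}_{\rm loc}(\Omega_T)$. Then $Du$ is continuous in $\Omega_T$.
\end{theorem}

The condition $\I(1)<\infty$ admits coefficients that are Dini continuous in $x$, uniformly in $t$. Let $f^{**}$ be the average of the decreasing rearrangement of $|f|$. Since $r\fint_{Q_r}|f|\le rf^{**}(|Q_r|)$, the condition admits $f\in L^{n+2,1}$. In the same way it admits time-independent $f\in L^{n,1}$. Under the hypotheses of \cite{T}, it holds with $\omega(r)\le Cr^\alpha$ for some $\alpha>0$. No extra integrability of $u$ is needed when $p=p_c$.

\begin{theorem}\label{modulus}
In the setting of Theorem \ref{main}, let $\varpi$ be linear, let $\gamma$ be H\"older continuous, and let $\omega(r)=O(r^\alpha)$ as $r\to0$ for some $\alpha>0$. Let $\mathcal K\subset\Omega_T$ be compact, and let $z,z'\in\mathcal K$ with $0<d=d(z,z')\le e^{-3}$.
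\begin{enumerate}
\item[(i)] For every $0<\nu<1/(p-1)$,
\[|Du(z)-Du(z')|\le C_*\big(\log\log(1/d)\big)^{-\nu}.\]
\item[(ii)] Suppose in addition that $u$ is locally H\"older continuous in $t$ with an exponent greater than $1/2$, locally uniformly in $x$. This holds, for instance, if $u$ is stationary. Then, for some $\nu_0=\nu_0(n,N,p,L)>0$,
\[|Du(z)-Du(z')|\le C_*\big(\log(1/d)\big)^{-\nu_0}.\]
\end{enumerate}
The constant $C_*$ does not depend on $z,z'$.
\end{theorem}

The Dini condition cannot be weakened, either for the force term or for the coefficients.

\begin{proposition}\label{sharp}
Let $\omega_0$ be a concave modulus of continuity with $\int_0^1\omega_0(r)\,dr/r=\infty$. Let $N=1$, $a_1=a_p=1$ and $\phi(s)=s^{p-1}$. In each of the following situations, there are data for which \eqref{sys} has a stationary Lipschitz solution in a ball whose gradient is discontinuous:
\begin{enumerate}
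\item[(a)] $\gamma=I$ and $\omega\le C\omega_0$;
\item[(b)] $f=0$, and $\gamma$ has modulus of continuity $C\omega_0$.
\end{enumerate}
\end{proposition}

The exponent $\varsigma_c$ cannot be lowered within the class \eqref{coef} either. For $p<p_c$, a multiple of $((T-t)/|x|^p)^{1/(2-p)}$ is an unbounded weak solution of the $p$-Laplace equation (see \cite[Section 1]{BDGL}), and it lies in $L^\varsigma_{\rm loc}$ for all $\varsigma<\varsigma_c$.

We do not prove that $Du$ is H\"older continuous across the facet, and we do not know whether the moduli in Theorem \ref{modulus} are optimal. To our knowledge, H\"older continuity remains open for $N\ge2$.

Section \ref{s2} contains preliminaries and states the oscillation estimate. Sections \ref{s3} and \ref{s4} treat the degenerate and non-degenerate cases, and Section \ref{s5} combines them. Section \ref{s6} proves the gradient bound. The results above are proved in Section \ref{s7}.

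\section{Preliminaries}\label{s2}
\subsection{Scaling}
For $\lambda\ge1$ and $r>0$, the map
\begin{equation}\label{scale}
\tilde u(y,s)=\frac{u(x_0+ry,\,t_0+\lambda^{2-p}r^2s)}{\lambda r}
\end{equation}
solves \eqref{sys} with $a_1,\phi,f$ replaced by $\lambda^{1-p}a_1$, $\lambda^{1-p}\phi(\lambda\,\cdot)$, $\lambda^{1-p}rf$. Conditions \eqref{coef}--\eqref{phi2} are preserved. A cylinder of radius $\rho$ and height $\lambda^{2-p}\rho^2$ is covered by $\lceil\lambda^{2-p}\rceil$ standard cylinders of radius $\rho$. Hence the rescaled data satisfy $\tilde\omega(\rho)\le2\omega(r\rho)$.

We have $\omega(\rho)\le C\omega(r)$ for $r/2\le\rho\le r$. Therefore $\omega^*(r)=\sum_{j\ge0}2^{-j}\omega(2^{-j}r)$ satisfies
\begin{equation}\label{sum}
\sum_{j\ge0}\omega^*(2^{-j}r)\le2\sum_{j\ge0}\omega(2^{-j}r)\le C\I(2r).
\end{equation}

\subsection{The force term and freezing of the coefficients}
\begin{lemma}\label{force}
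Let $g$ be the convolution of $f1_{Q_r}$ with the heat kernel, so that $\partial_tg-\Delta g=f$ in $Q_r$. Then
\[|g|\le Cr\omega^*(r),\qquad |Dg|\le C\I(2r),\qquad \fint_{Q_r}|Dg|^2\le C\omega^*(r)^2.\]
\end{lemma}
\begin{proof}
The heat kernel and its gradient are bounded by $Cd^{-n}$ and $Cd^{-n-1}$. At a point $z$, split the convolution over the sets $Q_{2^{-j}r}(z)\setminus Q_{2^{-j-1}r}(z)$ and the complement of $Q_r(z)$. The inequality $\iint_{Q_\rho}|f|\le C\rho^{n+1}\omega(\rho)$ then gives the two pointwise bounds. The last bound follows from the energy inequality $\iint|Dg|^2\le\iint_{Q_r}|f||g|$, applied first to truncations of $f$.
\end{proof}

\begin{lemma}\label{freeze}
Let $u$ be a weak solution with $|Du|\le1$ in $Q_r$, and let $g$ be as in Lemma \ref{force}. Let $\bar\bc=\bar\bc(t)$ satisfy \eqref{coef}. Then there is $\bar\sigma\in\partial F(\bar\bc,Du)$ such that
\[\partial_t(u-g)=\dv(\bar\sigma+H)\quad\text{in }Q_r,\qquad |H|\le C|\bc-\bar\bc|+|Dg|.\]
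\end{lemma}
\begin{proof}
Where $Du\ne0$, put $\bar\sigma=D_\xi F(\bar\bc,Du)$. The map $\bc\mapsto D_\xi F(\bc,\xi)$ is Lipschitz, uniformly for $0<|\xi|\le1$. Where $Du=0$, write $\sigma=a_1Y\gamma^{1/2}$ with $|Y|\le1$, and put $\bar\sigma=\bar a_1Y\bar\gamma^{1/2}$. In both cases take $H=\sigma-\bar\sigma-Dg$.
\end{proof}

In particular $u-g\in L^2(W^{1,2})$ and $\partial_t(u-g)\in L^2(W^{-1,2})$ in $Q_r$. This justifies the energy estimates below.

\begin{lemma}\label{alg}
Fix a constant triple $\bc$ satisfying \eqref{coef}. Let $\delta\le1/2$, $\delta\le|\xi|\le2$, $|\zeta|\le1$ and $\sigma\in\partial F(\zeta)$. Put $\sigma_0=DF(\xi)$ and $\B=D^2F(\xi)$. Then $\delta^CI\le\B\le\delta^{-C}I$, and
\begin{gather*}
(\sigma-\sigma_0):(\zeta-\xi)\ge\delta^C|\zeta-\xi|^2,\qquad|\sigma-\sigma_0|\le\delta^{-C}|\zeta-\xi|,\\
|\sigma-\sigma_0-\B(\zeta-\xi)|\le\delta^{-C}\varpi(|\zeta-\xi|)\,|\zeta-\xi|.
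\end{gather*}
\end{lemma}
\begin{proof}
The first term of $F$ is convex, with Hessian at most $C/|\xi|$. The Hessian of the second term is comparable to $|\xi|^{p-2}$. This gives the bounds on $\B$ and the monotonicity. If $|\zeta-\xi|\le c\delta$, the other two inequalities follow from Taylor's formula, \eqref{phi2} and the concavity of $\varpi$. Otherwise they follow from $|\sigma|+|\sigma_0|\le C$ and $\varpi(\tau)\ge\tau$.
\end{proof}

\subsection{The oscillation estimate}
The following estimate is proved in Sections \ref{s3}--\ref{s5}.

\begin{proposition}\label{oscil}
There is a constant $C_0$, and for each $\delta\in(0,1/2]$ a number $\theta\in(0,1/4]$, with the following property. Let $u$ be a weak solution near $\overline{Q_1}$ with $|Du|\le1$ in $Q_1$, and suppose that
\begin{equation}\label{small}
\I(2)+\osc_{Q_1}\gamma\le\theta^{C_0}.
\end{equation}
Then $\osc_{Q_\theta}Du\le8\sqrt L\,\delta$.

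If $\varpi$ is linear, one can take $\log\log(1/\theta)\le C\delta^{1-p}\log^2(1/\delta)$. If $\varpi$ is linear and the hypothesis
\begin{equation}\label{time}
|u(x,t)-u(x,t')|\le\theta^{C_0}|t-t'|^{1/2}\quad\text{in }Q_1
\end{equation}
is added, one can take $\log(1/\theta)\le\delta^{-C}$.
\end{proposition}

\section{Degenerate case}\label{s3}
\subsection{Weak formulations for the frozen system}
In this section $v$ is a weak solution of
\begin{equation}\label{frozen}
\partial_tv=\dv\Big(\beta(t,|Dv|)\frac{Dv}{|Dv|}\Big).
\end{equation}
The function $\beta(t,s)$ is measurable in $t$ and $C^1$ in $s\ge0$, with $\beta(t,0)=0$. Its derivative $\beta'=\partial_s\beta$ lies between two positive constants, which will not enter the estimates. Put $b=\beta/s$, $w=|Dv|$, $W=w^2$, and
\[
\B(t,\xi)=bI+(\beta'-b)\frac{\xi\otimes\xi}{|\xi|^2},\qquad A(t,\xi)=bI+(\beta'-b)\frac{\xi^{\mathsf T}\xi}{|\xi|^2}.
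\]
Here $\B$ acts on $\R^{N\times n}$ and $A$ acts on $\R^n$. Their eigenvalues lie between $b$ and $\beta'$. Unless indicated otherwise, both are evaluated at $\xi=Dv$.

Difference quotients give $D^2v\in L^2_{\rm loc}$ and $\partial_t\partial_iv=\dv(\B D\partial_iv)$, so that $Dv\in C(L^2_{\rm loc})$. Let $\mathcal H$ be a function on $\R^{N\times n}$ with Lipschitz gradient, and let $\varphi$ be a test function. Then
\begin{equation}\label{chain}
\frac d{dt}\int\mathcal H(Dv)\varphi=\int\mathcal H(Dv)\partial_t\varphi-\sum_i\int\B D\partial_iv:D\big(\mathcal H_{\xi_i}(Dv)\varphi\big).
\end{equation}
For $\mathcal H(\xi)=\Theta(|\xi|^2)$, the identity $2\sum_i(\B D\partial_iv)^{\mathsf T}\partial_iv=A\nabla W$ shows that the sum in \eqref{chain} equals
\begin{equation}\label{boch}
\int A\nabla\Theta(W)\cdot\nabla\varphi+\int\Big(2\Theta'(W)\sum_i\B D\partial_iv:D\partial_iv+\Theta''(W)A\nabla W\cdot\nabla W\Big)\varphi.
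\end{equation}

Let $k>0$ and $\Lambda\ge2$, and suppose that $\Lambda^{-1}\le b,\beta'\le\Lambda$ where $w>k$. For $\Theta(W)=(w-k)_+^2$, the bracket in \eqref{boch} is at least $2\Lambda^{-1}|\nabla(w-k)_+|^2$. The same holds at all higher levels. So $w$ satisfies De Giorgi's energy inequalities with constants $\Lambda^C$, and the usual iteration gives
\begin{equation}\label{sup}
\sup_{Q_\rho}(w-k)_+^2\le\Lambda^C\fint_{Q_{2\rho}}(w-k)_+^2.
\end{equation}

For the rest of the section we assume that $w\le1$ in $Q_1$ and that, for $s,s'\in[1/4,1]$,
\begin{equation}\label{norm}
\Lambda^{-1}\le b(t,s),\,\beta'(t,s)\le1,\qquad|\beta'(t,s)-\beta'(t,s')|\le C\varpi(|s-s'|).
\end{equation}

\subsection{A Gaussian estimate near an almost maximal gradient}
\begin{lemma}\label{gauss}
Let $0<\kappa\le\min\{1/8,1/\Lambda\}$. There is $\eta=\eta(\kappa)\in(0,1/8)$, with $\eta\ge\kappa^C$ if $\varpi$ is linear, such that the following holds. If $\sup_{Q_{\kappa^2}}w>1-\eta$, then there is a matrix $\xi$ with $1/2\le|\xi|\le1$ and
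\begin{equation}\label{gaussest}
\int_{B_{1/4}}|Dv(x,-\kappa^2)-\xi|^2\,e^{-\Lambda|x|^2/\kappa^2}dx\le C\kappa^{n+1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau\in(0,\kappa]$ be chosen later. Put $h=\tau^4$, $\eta=\kappa h$ and $\mathcal S=\{W>1-h\}$.

\emph{Step 1: energy on $\mathcal S$.} Use \eqref{chain} and \eqref{boch} with $\Theta(W)=(1-(1-W)/(2h))_+^2$ and $\varphi=\zeta^2$, where $\zeta$ is a cut-off function for $Q_{1/2}$ in $Q_1$. We have $0\le\Theta\le1$ and $(\Theta')^2\le2\Theta''$. On $\mathcal S$ we have $\Theta'\ge1/(2h)$ and $\Theta''=1/(2h^2)$. The Cauchy--Schwarz inequality for $A$ therefore gives
\[\iint_{Q_{1/2}\cap\mathcal S}\big(h^{-1}|D^2v|^2+h^{-2}|\nabla W|^2\big)\le C\Lambda.\]
Define $m_0=\tau^{-1}|D^2v|1_{\mathcal S}$ and $m_1=m_0+h^{-1}|\nabla W|1_{\mathcal S}$. Then
\begin{equation}\label{mm}
\iint_{Q_{1/2}}m_0^2\le C\Lambda\tau^2,\qquad\iint_{Q_{1/2}}m_1^2\le C\Lambda.
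\end{equation}
Fix a smooth function $\chi\colon\R^{N\times n}\to[0,1]$ supported in the unit ball, with $\chi(0)=1$. For a matrix $\xi$, set
\[P=\big(1-(1-W)/h\big)_+^2,\qquad X=\chi\big((Dv-\xi)/\tau\big),\qquad G_\xi=PX.\]
Then $0\le G_\xi\le1$ and $|\nabla G_\xi|\le Cm_1$. The majorant $m_1$ does not depend on $\xi$.

\emph{Step 2: choice of $\xi$.} Let $E=Q_{2\kappa^2}\cap\{w>1-2\eta\}$. By \eqref{sup} with $k=1-2\eta$, we have $|E|\ge\kappa^C$. For $z_1\in E$ and $\xi=Dv(z_1)$, we have $G_\xi(z_1)=P(z_1)\ge1-8\kappa$. Hence, for almost all $z_1\in E$ and $|y|\le\kappa^2$,
\[1-G_{Dv(z_1)}(x_1+y,t_1)\le8\kappa+C|y|\int_0^1m_1(x_1+sy,t_1)\,ds.\]
Let $\varphi_\ell$ be a standard mollifier of radius $\ell\le\kappa^2$. Average the last inequality over $z_1\in E$, and over $y$ with weight $\varphi_\ell$. By \eqref{mm}, the mean of the right-hand side is at most $8\kappa+\ell\kappa^{-C}$. We fix $\ell=\kappa^C$, independently of $\tau$, so that this is at most $9\kappa$. We can then choose $z_1\in E$ such that $\xi=Dv(z_1)$ and $G=G_\xi$ satisfy
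\begin{equation}\label{start}
\int\big(1-G(x,t_1)\big)\varphi_\ell(x-x_1)\,dx\le9\kappa.
\end{equation}

\emph{Step 3: $G$ is almost a subsolution.} Put $A_0(t)=A(t,\xi)$. On $\{G\ne0\}$ we have $|A-A_0|\le C\varpi(\tau)$. Let $\varphi\ge0$ be supported in $B_{1/2}$ in the space variable, and write $\|\varphi\|=\sup(|\varphi|+|\nabla\varphi|)$.

Apply \eqref{chain} to $G$, regarded as a function of $Dv$. The derivative $\mathcal H_{\xi_i}$ falls either on $P$ or on $X$. When it falls on $P$, we use \eqref{boch} with $X\varphi$ in place of $\varphi$. Since $P$ is a convex non-decreasing function of $W$, this part contributes at most $-\int A\nabla P\cdot\nabla(X\varphi)$. Now $X\nabla P=\nabla G-P\nabla X$, and $|\nabla X|\le Cm_0$ on $\mathcal S$. So the contribution is at most
\[-\int A_0\nabla G\cdot\nabla\varphi+C\|\varphi\|\int_{B_{1/2}}\big(m_0m_1+m_0+\varpi(\tau)m_1\big).\]
When the derivative falls on $X$, the integrand is bounded by
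\[C\|\varphi\|\,|D^2v|\big(\tau^{-1}m_1+\tau^{-2}|D^2v|+\tau^{-1}\big)1_{\mathcal S}\le C\|\varphi\|(m_0m_1+m_0).\]
Integrate over $-\kappa^2<t<t_1$, and use \eqref{mm}, $\tau\le\varpi(\tau)$ and $0\le G\le1$. We obtain
\begin{equation}\label{dual}
\int(1-G)\varphi\,dx\Big|_{t=-\kappa^2}\le\int(1-G)\varphi\,dx\Big|_{t=t_1}+\iint\big|\partial_t\varphi+A_0:D^2\varphi\big|+C\Lambda\varpi(\tau)\|\varphi\|.
\end{equation}

\emph{Step 4: the Gaussian test function.} Let $\Gamma(\cdot,t)$ be the convolution of $\varphi_\ell(\cdot-x_1)$ with the centred Gaussian density of covariance $2\int_t^{t_1}A_0$. Then $\partial_t\Gamma+A_0:D^2\Gamma=0$, and the covariance lies between $2(t_1-t)I/\Lambda$ and $2(t_1-t)I$. Take $\varphi=\zeta\Gamma$, where $\zeta=\zeta(x)$ is a cut-off function for $B_{1/4}$ in $B_{1/2}$. Then $\|\varphi\|\le C\ell^{-n-1}$. For $|x|\ge1/4$ and $-\kappa^2\le t<t_1$,
\[\Gamma+|\nabla\Gamma|\le C\Big(\frac\Lambda{t_1-t}\Big)^{n/2+1}e^{-c/(t_1-t)}\le C\kappa.\]
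We now choose $\tau$ so that $\varpi(\tau)\le\kappa^2\ell^{n+1}$. If $\varpi$ is linear, $\tau=\kappa^C$ will do. Then \eqref{start} and \eqref{dual} give
\[\int_{B_{1/4}}(1-G)\Gamma\,dx\Big|_{t=-\kappa^2}\le C\kappa.\]
Since $|x_1|+\ell\le3\kappa^2$ and $|t_1|\le\kappa^2/2$, we have $\Gamma(x,-\kappa^2)\ge c\kappa^{-n}e^{-\Lambda|x|^2/\kappa^2}$. Finally, $|Dv-\xi|^2\le\tau^2+4(1-G)$. This proves \eqref{gaussest}.
\end{proof}

\subsection{Propagation forward in time}
\begin{proposition}\label{alt}
Let $0<\eps\le1/\Lambda$. For suitable constants $C$, choose $\kappa\le\eps$ in one of the following two ways:
\begin{enumerate}
\item[(i)] $\kappa=\exp(-C\Lambda\log^2(1/\eps))$;
\item[(ii)] $\kappa=\eps^C$, assuming that $\|v(\cdot,t)-v(\cdot,t')\|_{L^2(B_1)}\le\kappa^{n+2}$ for all $t,t'\in(-1,0]$.
\end{enumerate}
Let $\eta=\eta(\kappa)$. Then either $w\le1-\eta$ in $Q_{\kappa^2}$, or
\[\fint_{Q_{r_*}}|Dv-\xi|^2\le\eps\qquad\text{for some }r_*\in[\kappa^2,\kappa]\text{ and some }\xi\text{ with }1/2\le|\xi|\le1.\]
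\end{proposition}
\begin{proof}
Suppose that the first alternative fails, and take $\xi$ from Lemma \ref{gauss}. Let $\sigma$ and $\sigma_0$ be the fluxes of \eqref{frozen} at $Dv$ and at $\xi$. Put $w_0=|\xi|$, and let $\vartheta$ be the angle between $Dv$ and $\xi$. Omitting $t$, we have
\begin{align*}
\mathcal M:=(\sigma-\sigma_0):(Dv-\xi)&=(\beta(w)-\beta(w_0))(w-w_0)+(\beta(w)w_0+\beta(w_0)w)(1-\cos\vartheta),\\
|\sigma-\sigma_0|^2&=(\beta(w)-\beta(w_0))^2+2\beta(w)\beta(w_0)(1-\cos\vartheta).
\end{align*}
By \eqref{norm} and the monotonicity of $\beta$, the quotient $(\beta(w)-\beta(w_0))/(w-w_0)$ lies between $c/\Lambda$ and $C$ for all $w\in[0,1]$. Hence
\begin{equation}\label{coco}
|\sigma-\sigma_0|^2\le C\mathcal M,\qquad|Dv-\xi|^2\le C\Lambda\mathcal M.
\end{equation}

(i) Let $K=C\log(1/\eps)\ge2$ and $\kappa=e^{-2\Lambda K^2}$. Replace $v$ by $v(\kappa x,\kappa^2t)/\kappa$. Let $V=v-\xi x-\text{const}$ have mean zero on $B_K$ at time $-1$. By \eqref{gaussest} and Poincar\'e's inequality,
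\[\int_{B_K}|V(x,-1)|^2dx\le CK^2\kappa e^{\Lambda K^2}\le CK^2e^{-2K}.\]
Since $|DV|\le2$ and $|\sigma|\le1$, the equation also gives $|V|\le CK$ on $B_K\times[-1,0]$.

Put $\psi=(e^{-|x|}-e^{-K})_+$, so that $|\nabla\psi|\le\psi+e^{-K}$ on $B_K$. Testing with $V\psi^2$ and using \eqref{coco}, we get
\[\frac d{dt}\int|V|^2\psi^2+\int\mathcal M\psi^2\le C\int|V|^2\psi^2+CK^{n+2}e^{-2K}.\]
Gronwall's inequality and \eqref{coco} give $\fint_{Q_1}|DV|^2\le C\Lambda K^{n+2}e^{-2K}\le\eps$. This is the claim with $r_*=\kappa$.

(ii) Put $R=\kappa/\sqrt\Lambda$. Let $V=v-\xi x-\text{const}$ have mean zero on $B_R$ at time $-\kappa^2$. By \eqref{gaussest} and Poincar\'e's inequality, $\int_{B_R}|V|^2\le C\kappa^{n+3}$ at that time. By the assumption in (ii), the same bound holds at all times. Testing with $V\zeta^2$ in $Q_R$ and using \eqref{coco}, we obtain
\[\fint_{Q_{R/2}}|DV|^2\le C\Lambda R^{-n-2}\kappa^{n+3}=C\Lambda^{2+n/2}\kappa\le\eps.\qedhere\]
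\end{proof}

\section{Non-degenerate case}\label{s4}
We return to the system \eqref{sys}.

\begin{proposition}\label{nondeg}
For $\delta\in(0,1/2]$ there is $\eps_1=\eps_1(\delta)\in(0,1)$, with $\eps_1\ge\delta^C$ if $\varpi$ is linear, such that the following holds. Let $u$ be a weak solution with $|Du|\le1$ in $Q_r$, and suppose that
\[|\xi_*|\ge4\delta,\qquad\fint_{Q_r}|Du-\xi_*|^2\le\eps_1^2,\qquad\I(2r)\le\eps_1.\]
Then $|Du-\xi_*|\le\delta$ a.e.\ in $Q_{r/2}$.
\end{proposition}
\begin{proof}
For $Q_\rho=Q_\rho(z)\subset Q_r$, put $E(\rho)=(\fint_{Q_\rho}|Du-(Du)_{Q_\rho}|^2)^{1/2}$. We claim that there are a dyadic number $\vartheta\in[\delta^C,1/4]$ and $\eps'>0$ such that
\begin{equation}\label{decay}
E(\vartheta\rho)\le\tfrac12E(\rho)+\delta^{-C}\omega^*(\rho)
\end{equation}
whenever $|(Du)_{Q_\rho}|\ge2\delta$ and $E(\rho)+\omega^*(\rho)\le\eps'$. Moreover, $\eps'\ge\delta^C$ if $\varpi$ is linear.

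By scaling, let $\rho=1$. Put
\[\xi=(Du)_{Q_1},\qquad E=E(1),\qquad S=E+\omega^*(1),\qquad\mathcal R=\varpi(E)^{1/2}E+\omega^*(1).\]
Use Lemmas \ref{force} and \ref{freeze} with $\bar\bc(t)=(\bc(\cdot,t))_{B_1}$. The map $U=u-g-\xi x$ solves
\[\partial_tU=\dv(\B(t)DU+J),\qquad\B(t)=D^2F(\bar\bc(t),\xi),\]
where $J=[\bar\sigma-DF(\bar\bc,\xi)-\B(Du-\xi)]+\B Dg+H$. Lemma \ref{alg} and the inequalities of Cauchy--Schwarz and Jensen give
\[\|DU\|_{L^2(Q_1)}\le CS,\qquad\|J\|_{L^1(Q_1)}\le\delta^{-C}\mathcal R.\]

Mollify in $x$ at the radius $\ell=\vartheta^{n/2+3}$. Since $\B$ does not depend on $x$, the pair $U_\ell,J_\ell$ solves the same linear system in $B_{7/8}\times(-1,0)$. Also
\[\|D^jJ_\ell\|_{L^1_tL^\infty_x}\le C_j\ell^{-n-j}\delta^{-C}\mathcal R.\]
Apply the energy inequality to the spatial derivatives of $U_\ell$ of orders $1,\dots,n+2$ on nested cylinders. Sobolev's inequality then gives
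\[\sup_{Q_{1/2}}\big(|DU_\ell|+|D^2U_\ell|\big)\le\delta^{-C}(S+\ell^{-C}\mathcal R).\]
Let $P$ be the first-order Taylor polynomial of $U_\ell(\cdot,0)$ at $x=0$. Integrating the equation in time, we find $|U_\ell-P|\le\delta^{-C}(\vartheta^2S+\ell^{-C}\mathcal R)$ in $Q_{2\vartheta}$. Since $\|U-U_\ell\|_{L^2(Q_{1/2})}\le C\ell S$, it follows that
\begin{equation}\label{aff}
\Big(\fint_{Q_{2\vartheta}}|U-P|^2\Big)^{1/2}\le\delta^{-C}(\vartheta^2S+\vartheta^{-C}\mathcal R).
\end{equation}

If $S\le(\delta\vartheta)^C$, then $\xi'=\xi+DP$ satisfies $\delta\le|\xi'|\le2$. We have
\[\partial_t(U-P)=\dv\big(\bar\sigma-DF(\bar\bc,\xi')+H\big),\qquad D(U-P)=Du-\xi'-Dg.\]
Testing with $(U-P)\zeta^2$ and using Lemma \ref{alg} at $\xi'$, we get
\[\fint_{Q_\vartheta}|Du-\xi'|^2\le\delta^{-C}\fint_{Q_{2\vartheta}}\big(\vartheta^{-2}|U-P|^2+|H|^2+|Dg|^2\big).\]
Together with \eqref{aff}, this yields
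\[E(\vartheta)\le\delta^{-C}\big(\vartheta+\vartheta^{-C}\varpi(E)^{1/2}\big)E+(\delta\vartheta)^{-C}\omega^*(1).\]
Choosing first $\vartheta$ and then $\eps'$ proves \eqref{decay}.

Now fix $z\in Q_{r/2}$, and put $\rho_j=\vartheta^jr/2$ and $\xi_j=(Du)_{Q_{\rho_j}(z)}$. Then
\[E(\rho_0)+|\xi_0-\xi_*|\le C\eps_1,\qquad|\xi_{j+1}-\xi_j|\le\delta^{-C}E(\rho_j).\]
Suppose that \eqref{decay} applies at $\rho_0,\dots,\rho_{j-1}$. Summing and using \eqref{sum}, we obtain
\[\sum_{i\le j}E(\rho_i)+\omega^*(\rho_j)+|\xi_j-\xi_*|\le\delta^{-C}\eps_1.\]
Choose $\eps_1$ so that the right-hand side is at most $\min\{\eps',\delta\}$. Then \eqref{decay} applies at $\rho_j$ as well. By induction, $|\xi_j-\xi_*|\le\delta$ for all $j$, and Lebesgue's differentiation theorem completes the proof.
\end{proof}

\section{Proof of the oscillation estimate}\label{s5}
\begin{proof}[Proof of Proposition \ref{oscil}]
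Write $\eps_0=\theta^{C_0}$ and $\hat p=\max\{p,2\}$. The number $\theta$ is fixed in Step 2, independently of $u$ and $C_0$.

\emph{Step 1: comparison.} Put $\gamma_0=\gamma(0,0)$ and $\bar\bc(t)=((a_1)_{B_1},(a_p)_{B_1},\gamma_0)$. Lemmas \ref{force} and \ref{freeze} give $g,\bar\sigma,H$ with
\[\sup|g|+\|Dg\|_{L^2(Q_1)}+\|H\|_{L^2(Q_1)}\le C\eps_0.\]
Let $\phi_*\in C^1((0,\infty))$ agree with $\phi$ on $[0,\sqrt L]$ and be affine beyond. Choose $s_0\in(0,\delta/4]$ with $s_0+s_0^{p-1}\le\eps_0$. Take $\chi_0,\phi_0\in C^1([0,\infty))$ that vanish at $0$, satisfy $\chi_0'\ge0$ and $\phi_0'>0$, and agree with $1$ and $\phi_*$ respectively on $[s_0,\infty)$. Set
\[\beta(t,s)=\bar a_1(t)\chi_0(s)+\bar a_p(t)\phi_0(s),\qquad\ba(t,\xi)=\beta(t,|\xi|_{\gamma_0})\frac{\xi\gamma_0}{|\xi|_{\gamma_0}}.\]
The field $\ba$ is Lipschitz and strongly monotone. So there is a solution $v$ of $\partial_tv=\dv\ba(t,Dv)$ in $Q_1$ with $v=u-g$ on the parabolic boundary.

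Put $e=|Du-Dv|$. Then $|\bar\sigma-\ba(t,Dv)|\le C(1+e)$, and
\[(\bar\sigma-\ba(t,Dv)):(Du-Dv)\ge c\min\{e^2,e^{\hat p}\}-Cs_0-Cs_0^{p-1}e.\]
Indeed, the terms with $\bar a_1$ contribute at least $-\bar a_1(1-\chi_0)|Dv|_{\gamma_0}\ge-Ls_0$. For the terms with $\bar a_p$, we use $|\phi_0-\phi_*|\le Cs_0^{p-1}$ and $\phi_*'(s)\ge c\min\{1,s^{\hat p-2}\}$. Testing the difference of the two systems with $u-g-v$ gives
\[\sup_t\|u-g-v\|_{L^2(B_1)}^2+\iint_{Q_1}\min\{e^2,e^{\hat p}\}\le C\eps_0\big(1+\|e\|_{L^2(Q_1)}\big).\]
This implies first that $\|e\|_{L^2(Q_1)}\le C$, and then that
\begin{equation}\label{comp}
\sup_t\|u-g-v\|_{L^2(B_1)}^2+\iint_{Q_1}|Du-Dv|^2\le C\eps_0^{2/\hat p}.
\end{equation}

\emph{Step 2: iteration for $v$.} The map $\hat v(y,t)=v(\gamma_0^{1/2}y,t)$ solves \eqref{frozen} in $Q_{2r_0}$, where $r_0=1/(2\sqrt L)$. We have $c\le b,\beta'\le C$ for $s\ge1$. So \eqref{sup} and \eqref{comp} give $|D\hat v|\le M$ in $Q_{r_0}$, for a constant $M=C\ge1$.

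Suppose that $|D\hat v|\le\mu$ in $Q_r$, with $\delta\le\mu\le M$. For a small constant $c_1\le1/M$, the map $\hat v(ry,c_1\mu r^2t)/(\mu r)$ solves \eqref{frozen} in $Q_1$ with $c_1\beta(c_1\mu r^2t,\mu s)$ in place of $\beta$. It satisfies \eqref{norm} with
\[\Lambda=C\delta^{1-p}.\]
Let $\eps\le1/\Lambda$, take $\kappa$ and $\eta$ from Proposition \ref{alt}(i), and put $\vartheta=\kappa^2\sqrt{c_1\delta}$. Scaling back, we see that one of the following holds:
\begin{itemize}
\item $|D\hat v|\le(1-\eta)\mu$ in $Q_{\vartheta r}$;
\item $\fint_{Q_{r'}}|D\hat v-\xi|^2\le\delta^{-C}\eps$ for some $r'\in[\vartheta r,r]$ and some $|\xi|\ge\delta/2$.
\end{itemize}
Start from $(r,\mu)=(r_0,M)$, and repeat until the second case occurs or $\mu\le\delta$. This takes at most $J=\lceil\eta^{-1}\log(M/\delta)\rceil$ steps. Put $\theta=\vartheta^{J+1}/(8L)$. In the variable $x$, we have found $r\in[4\theta,1]$ such that
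\begin{equation}\label{altv}
|Dv|\le\sqrt L\,\delta\ \text{ in }Q_r,\qquad\text{or}\qquad\fint_{Q_r}|Dv-\xi|^2\le\delta^{-C}\eps\ \text{ with }|\xi|\ge\frac\delta{2\sqrt L}.
\end{equation}
We fix $\eps$ so that $\delta^{-C}\eps\le\eps_1^2/4$ here, where $\eps_1=\eps_1(\delta/(8\sqrt L))$ comes from Proposition \ref{nondeg}. Note that $\theta\le\min\{\delta,\kappa,\eps_1^2/4\}$.

If $\varpi$ is linear, we can take $\eps=\delta^C$, and we have $\log(1/\theta)\le\kappa^{-C}$. Since $\log(1/\kappa)\le C\delta^{1-p}\log^2(1/\delta)$, this gives the first bound on $\theta$.

Under the additional hypothesis \eqref{time}, we take $\kappa$ from Proposition \ref{alt}(ii) instead. By \eqref{time} and \eqref{comp},
\[\|v(\cdot,t)-v(\cdot,t')\|_{L^2(B_1)}\le C\eps_0^{1/\hat p}.\]
The rescalings above multiply this quantity by at most $\theta^{-C}$. So the assumption in (ii) holds at every step if $C_0$ is large. Now $\kappa=\delta^C$, and hence $\log(1/\theta)\le\delta^{-C}$.

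\emph{Step 3: an alternative for $u$.} If $C_0$ is large, \eqref{comp} gives $\fint_Q|Du-Dv|^2\le\theta^2$ on every cylinder $Q\subset Q_1$ of radius at least $\theta^2$. By \eqref{altv} and Proposition \ref{nondeg}, one of the following holds:
\begin{enumerate}
\item[(A)] $\fint_{Q_{\theta^2}(z)}|Du|\le2\sqrt L\,\delta$ for every $z\in Q_\theta$;
\item[(B)] $|Du-\xi|\le\delta$ a.e.\ in $Q_\theta$, for some matrix $\xi$.
\end{enumerate}
The hypotheses \eqref{small} and \eqref{time} are inherited under the scaling \eqref{scale} with $\lambda=1$ and $r\le1$. So the rescaled alternative holds on every cylinder contained in $Q_1$.

\emph{Step 4: conclusion.} In case (B) there is nothing left to prove. In case (A), let $z\in Q_\theta$ be a Lebesgue point of $Du$, and put $\mu_j=\fint_{Q_{\theta^j}(z)}|Du|$. Then $\mu_2\le2\sqrt L\,\delta$.

Suppose that $\mu_{j+1}\le2\sqrt L\,\delta$ for some $j\ge1$, and apply the alternative on $Q_{\theta^j}(z)$. Case (A) gives $\mu_{j+2}\le2\sqrt L\,\delta$, and we continue. Case (B) gives $|Du(z)|\le\mu_{j+1}+2\delta$, and we stop. Whether or not the process stops, $|Du(z)|\le4\sqrt L\,\delta$. Therefore $\osc_{Q_\theta}Du\le8\sqrt L\,\delta$.
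\end{proof}

\section{Gradient bounds}\label{s6}
In this section we assume the hypotheses of Theorem \ref{main}.

\subsection{An a priori estimate}
\begin{lemma}\label{apriori}
Let $u$ be a weak solution near $\overline{Q_R}$ whose gradient is continuous on $\overline{Q_R}$. Suppose that $\sup_t\int_{B_R}|u|^\varsigma\,dx\le\mathcal N$, where $\varsigma\ge2$ and $\varsigma>\varsigma_c$. Then $\sup_{Q_{R/2}}|Du|$ is bounded in terms of $R$, $\varsigma$, $\mathcal N$, the structural data, the function $\I$, and the modulus of continuity of $\gamma$.
\end{lemma}
\begin{proof}
Put $\varkappa=\min\{\varsigma,\,(p\varsigma-n(2-p))/2\}>0$, and fix $m>(\varsigma+n)/\varkappa$. Let $\Delta(x,t)=\min\{R-|x|,\sqrt{t+R^2}\}$, and let $\Delta^m|Du|$ attain its maximum over $\overline{Q_R}$ at $z_0$. Put $\Delta_0=\Delta(z_0)$ and $\lambda=2^m|Du(z_0)|$. We are done if $\lambda\le1$ or $\lambda(\Delta_0/2)^m\le1$. Otherwise $\rho=\lambda^{-1/m}<\Delta_0/2$, and it suffices to bound $\lambda$.

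On $Q_\rho(z_0)$ we have $\Delta\ge\Delta_0/2$, and hence $|Du|\le\lambda$. Define $\tilde u$ by \eqref{scale} with $r=\rho\min\{1,\lambda^{(p-2)/2}\}$. Then $Q_1$ corresponds to a subset of $Q_\rho(z_0)$. So $|D\tilde u|\le1$ in $Q_1$, and $|D\tilde u(0,0)|=2^{-m}$.

Choose $\delta$ with $8\sqrt L\,\delta=2^{-m-1}/\sqrt n$. Since $r\le\rho=\lambda^{-1/m}$, condition \eqref{small} holds for $\tilde u$ once $\lambda$ exceeds a threshold that depends only on the listed quantities. Proposition \ref{oscil} then gives an index $i$ and a unit vector $e\in\R^N$ such that $\partial_i(e\cdot\tilde u)\ge2^{-m-1}/\sqrt n$ in $Q_\theta$. Hence $\int_{B_\theta}|\tilde u|^\varsigma\,dy\ge c_m>0$ for almost every time in $(-\theta^2,0]$. Scaling back,
\[\mathcal N\ge c_m\lambda^\varsigma r^{\varsigma+n}=c_m\lambda^{\varkappa-(\varsigma+n)/m}.\]
The exponent is positive, so $\lambda$ is bounded.
\end{proof}

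\subsection{Approximate solutions}
We use the following consequence of \cite[Theorem 1.2, Propositions 3.1 and 8.4]{T}.

\begin{theorem}[Tsubouchi]\label{Tsu}
Assume \eqref{coef} and \eqref{phi1}. Let $a_1,a_p$ be Lipschitz in $x$, uniformly in $t$, and let $\gamma$ be Lipschitz in $(x,t)$. Let $f$ and $u_\star$ be smooth on $\overline{Q_R}$. Then \eqref{sys} has a weak solution $u\in C(L^2)\cap(u_\star+L^p(W_0^{1,p}))$ in $Q_R$ with the same initial value as $u_\star$. It is bounded if $p\le p_c$, and its gradient is continuous in the interior of $Q_R$.
\end{theorem}

Let $u$ be the solution in Theorem \ref{main}, with flux $\sigma$, and let $Q_{2R}\Subset\Omega_T$. Let $u^k,\sigma^k,f_k,\gamma_k$ be space-time mollifications of $u,\sigma,f,\gamma$ at the radius $1/k$. Then $\partial_tu^k-\dv\sigma^k=f_k$. Mollify $a_1,a_p$ in $x$ only, and denote the resulting triple by $\bc_k$.

Mollification preserves \eqref{coef} and increases neither $\omega$ nor the modulus of continuity of $\gamma$. By \eqref{sum}, $\bc(\cdot,t)$ differs from its averages over balls of radius $r$ by at most $C\I(2r)$. Hence $\bc_k\to\bc$ uniformly on $Q_R$. Let $u_k$, with flux $\sigma_k$, be the solution given by Theorem \ref{Tsu} for $\bc_k$, $f_k$ and $u_\star=u^k$.

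\begin{lemma}\label{conv}
We have $\sup_t\|u_k-u^k\|_{L^2(B_R)}\to0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
The force terms cancel in the equation for $u_k-u^k$. Thus
\[\tfrac12\|(u_k-u^k)(\cdot,t)\|_{L^2(B_R)}^2+\int_{-R^2}^t\!\int_{B_R}(\sigma_k-\sigma^k):(Du_k-Du^k)=0.\]
By coercivity, $Du_k$ is bounded in $L^p(Q_R)$. Write $F_k=F(\bc_k,\cdot)$ and $F=F(\bc,\cdot)$. The subgradient inequalities for $\sigma_k$ and $\sigma$ bound the integrand from below by
\[(F_k-F)(Du_k)+\big(F(Du)-F_k(Du^k)\big)+(\sigma-\sigma^k):Du_k+\big(\sigma^k:Du^k-\sigma:Du\big).\]
Each of these four terms tends to zero in $L^1(Q_R)$.
\end{proof}

\subsection{Boundedness at the critical exponent}
Let $p\le p_c$, and write $\varsigma=\varsigma_c\ge2$. Changing $R$ slightly and passing to a subsequence, we may assume that $u^k(\cdot,-R^2)$ converges in $L^\varsigma(B_R)$. At the critical exponent, De Giorgi's iteration can be started from equi-integrability. This is a known device; see for instance \cite[Section 5]{PT}.

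\begin{lemma}\label{bdd}
The maps $u_k$ are bounded in $Q_{R/2}$, uniformly in $k$.
\end{lemma}
\begin{proof}
In this proof, constants may depend on $R$, $u$ and the data, but not on $k$ or on the level $K$. Let $g_k$ be the potential of $f_k1_{Q_R}$ from Lemma \ref{force}. Then $|g_k|+|Dg_k|\le C$, and $g_k$ vanishes at the initial time. Put $U=u_k-g_k$ and $\varrho=|U|$.

Let $\ba_k(\xi)$ be the part of the flux that contains $\phi$. Since $p<2$, it satisfies $|\ba_k(\xi+\xi')-\ba_k(\xi)|\le C|\xi'|^{p-1}$. The other part of the flux is bounded. Therefore
\[\partial_tU=\dv(\ba_k(DU)+H),\qquad|H|\le C.\]

For $K\ge1$, put $\Psi(s)=s^{\varsigma-2}(1-K/s)_+^{p'}$ and $j_K(s)=\int_0^s\tau\Psi(\tau)\,d\tau$. Test with $\Psi(\varrho)U\zeta^n$, where $0\le\zeta\le1$ has compact support in $x$. This is admissible because $U$ is bounded. By the Uhlenbeck structure, the term in which $\ba_k$ meets $\Psi'$ is non-negative. For the term with $H$, we use
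\[\Psi+\varrho\Psi'\le C\varrho^{\varsigma-2}(1-K/\varrho)_+^{p'/p}\]
and Young's inequality. Since $\varsigma-2+p=\varsigma(1-p/n)$, the result is
\begin{equation}\label{en}
\frac d{dt}\int j_K(\varrho)\zeta^n+c\int\Psi(\varrho)|DU|^p\zeta^n\le C\int_{\{\varrho>K\}}\Big(\varrho^\varsigma|\partial_t\zeta|+(1+|\nabla\zeta|^p)(\varrho^\varsigma\zeta^n)^{1-p/n}\Big).
\end{equation}

First let $\zeta=\zeta(x)$ equal $1$ on $B_{3R/4}$. Taking $K=1$ and using Gronwall's inequality gives $\sup_t\int\varrho^\varsigma\zeta^n\le C$. By Lemma \ref{conv}, the set $\{\varrho(\cdot,t)>K\}$ has measure at most $CK^{-2}$. So for general $K$, \eqref{en} and H\"older's inequality give
\[\sup_t\int j_K(\varrho)\zeta^n\le\int_{B_R\cap\{|u^k(\cdot,-R^2)|>K\}}|u^k(x,-R^2)|^\varsigma dx+CK^{-2p/n}.\]
Since $\varrho^\varsigma\le Cj_K(\varrho)$ where $\varrho>2K$, we conclude that
\begin{equation}\label{tail}
\iint_{Q_{3R/4}\cap\{\varrho>K\}}\varrho^\varsigma\to0\quad\text{as }K\to\infty,\text{ uniformly in }k.
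\end{equation}

Next put $K_i=(2-2^{-i})K$, $K_i'=(K_i+K_{i+1})/2$ and $R_i=(2^{-1}+2^{-i-2})R$. With $p^*=np/(n-p)$, define
\[Y_i=\iint_{Q_{R_i}\cap\{\varrho>K_i\}}\varrho^\varsigma,\qquad Z_i=\big(\varrho^{\varsigma/p^*}-(K_i')^{\varsigma/p^*}\big)_+.\]
Note that $|\nabla Z_i|^p\le C\varrho^{\varsigma-2}|DU|^p$. On $\{\varrho>K_i'\}$ we have $1-K_i/\varrho\ge c2^{-i}$. Hence \eqref{en} at the level $K_i$, with a cut-off function for $Q_{R_{i+1}}$ in $Q_{R_i}$, gives
\[\sup_{t>-R_{i+1}^2}\int_{B_{R_{i+1}}}Z_i^{p^*}+\iint_{Q_{R_{i+1}}}\big(|\nabla Z_i|^p+Z_i^p\big)\le C^{i+1}Y_i.\]
On each time slice, Sobolev's inequality gives
\[\int Z_i^{p^*}\le C\Big(\int Z_i^{p^*}\Big)^{p/n}\int\big(|\nabla Z_i|^p+Z_i^p\big).\]
Also $\varrho^\varsigma\le C^{i+1}Z_i^{p^*}$ where $\varrho>K_{i+1}$. Therefore $Y_{i+1}\le C^{i+1}Y_i^{1+p/n}$. By \eqref{tail}, we can fix $K$, independently of $k$, so that $Y_0$ is small enough for $Y_i\to0$. Thus $\varrho\le2K$ in $Q_{R/2}$.
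\end{proof}

\section{Gradient continuity}\label{s7}
\subsection{Proofs of Theorems \ref{main} and \ref{modulus}}
\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{apriori} to $u_k$ on the cylinders $Q_{R/4}(0,t)$ with $t\uparrow0$. If $p>p_c$, its hypothesis holds with $\varsigma=2$ by Lemma \ref{conv}. If $p\le p_c$, it holds with every $\varsigma$ by Lemma \ref{bdd}. Hence $Du_k$ is bounded in $Q_{R/8}$, uniformly in $k$. Since $u_k\to u$ in $L^2(Q_R)$, it follows that $Du\in L^\infty_{\rm loc}(\Omega_T)$.

Let $\mathcal K\subset\Omega_T$ be compact, and let $\lambda\ge1$ bound $|Du|$ in a neighbourhood of $\mathcal K$. Fix $\delta\in(0,1/2]$. There is $r=r(\delta)>0$ such that the map \eqref{scale} satisfies \eqref{small} for all centres $z_0$ near $\mathcal K$. By Proposition \ref{oscil},
\begin{equation}\label{final}
\osc_{Q_{c_\lambda\theta r}(z_0)}Du\le8\sqrt L\,\lambda\delta,\qquad c_\lambda=\min\{1,\lambda^{(2-p)/2}\}.
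\end{equation}
Since $\delta$ is arbitrary and the radius does not depend on $z_0$, the map $Du$ has a continuous representative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modulus}]
Here constants may also depend on $u$, $\mathcal K$ and the data. Decrease $\alpha$ so that $\gamma$ is $\alpha$-H\"older continuous in the parabolic distance. In case (ii), decrease it further so that $u$ is H\"older continuous in time with exponent $(1+\alpha)/2$.

For the map \eqref{scale}, the left-hand side of \eqref{small} is at most $Cr^\alpha$. In case (ii) we also have $|\tilde u(y,s)-\tilde u(y,s')|\le Cr^\alpha|s-s'|^{1/2}$. So \eqref{final} holds with $r=c\theta^{C_0/\alpha}$, where $\theta$ is the number from the corresponding part of Proposition \ref{oscil}.

Two points at distance $d$ lie in the cylinder of radius $2d$ whose top centre is the later point. In case (i), we therefore have $|Du(z)-Du(z')|\le C\delta$ whenever
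\[\log\log(1/d)\ge C\delta^{1-p}\log^2(1/\delta).\]
For small $d$, this allows $\delta=(\log\log(1/d))^{-\nu}$ if $\nu(p-1)<1$. In case (ii), the condition is $\log(1/d)\ge C\delta^{-1/\nu_0}$, where $1/\nu_0$ is the exponent from Proposition \ref{oscil}. When $d$ is not small, both estimates follow from the bound on $Du$.
\end{proof}

\subsection{Sharpness of the Dini condition}
The construction adapts the linear examples of \cite{JMV}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Write $r=|x|$ and $\hat x=x/r$, and put
\[h(r)=2+\sin\int_r^1\Big(\frac1\rho\int_0^\rho\omega_0\Big)\frac{d\rho}\rho,\qquad u(x)=x_1h(r).\]
The inner average lies between $\omega_0(\rho)/2$ and $\omega_0(\rho)$. So $h$ has no limit at $0$, and $r|h'|+r^2|h''|\le C\omega_0(r)$. Consequently
\[|\nabla u-he_1|+r|D^2u|\le C\omega_0(r).\]
In a small ball, $1/2\le|\nabla u|\le4$, and $\nabla u$ is discontinuous at the origin. Let $\ba(\xi)=(1+|\xi|^{p-1})\xi/|\xi|$.

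(a) Take $f=-\dv\ba(\nabla u)$ in this ball, and $f=0$ outside. Then $|f|\le C\omega_0(r)/r$. This bound is non-increasing in $r$, and $n\ge2$. It follows that $\omega\le C\omega_0$.

(b) Put $k=1+h^{p-1}$ and
\[\sigma=ke_1+\frac{rk'}{n-1}(e_1-\hat x_1\hat x).\]
Since $\dv(\hat x_1\hat x)=(n-1)\hat x_1/r$, we have $\dv\sigma=0$. Moreover, $|\sigma-\ba(\nabla u)|+r|\nabla\sigma|\le C\omega_0(r)$.

With $\xi=\nabla u$, define $s>0$ by $s+s^p=\sigma\cdot\xi$, and put
\[y=\frac{s\,\sigma}{1+s^{p-1}}-\xi,\qquad\gamma=I+\frac{y\otimes\xi+\xi\otimes y}{|\xi|^2}-\frac{(y\cdot\xi)\,\xi\otimes\xi}{|\xi|^4}.\]
Then $\gamma\xi=\xi+y$ and $|\xi|_\gamma=s$. So the flux in \eqref{sys} equals $\sigma$, and $u$ is a solution with $f=0$.

The matrix $\gamma$ is a smooth function of $(\xi,\sigma)$, and it equals $I$ when $\sigma=\ba(\xi)$. Hence $|\gamma-I|+r|\nabla\gamma|\le C\omega_0(r)$. In a small ball, $\gamma$ is therefore positive definite and has modulus of continuity $C\omega_0$.
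\end{proof}

\begin{thebibliography}{99}
\bibitem{BDGL} V. B\"ogelein, F. Duzaar, U. Gianazza and N. Liao, \emph{Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients}, arXiv:2601.08466.
\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, \emph{Schauder estimates for parabolic $p$-Laplace systems}, arXiv:2507.15722.
\bibitem{BDGP} V. B\"ogelein, F. Duzaar, R. Giova and A. Passarelli di Napoli, \emph{Higher regularity in congested traffic dynamics}, Math. Ann. 385 (2023).
\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{DF} E. DiBenedetto and A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 357 (1985).
\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017).
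\bibitem{DZ} H. Dong and H. Zhu, \emph{Gradient estimates for singular parabolic $p$-Laplace type equations with measure data}, arXiv:2111.03050.
\bibitem{DL} G. Duvaut and J.-L. Lions, \emph{Inequalities in Mechanics and Physics}, Springer, 1976.
\bibitem{DM} F. Duzaar and G. Mingione, \emph{Second order parabolic systems, optimal regularity, and singular sets of solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005).
\bibitem{JMV} T. Jin, V. Maz'ya and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009).
\bibitem{KM1} T. Kuusi and G. Mingione, \emph{New perturbation methods for nonlinear parabolic problems}, J. Math. Pures Appl. 98 (2012).
\bibitem{KM2} T. Kuusi and G. Mingione, \emph{Borderline gradient continuity for nonlinear parabolic systems}, Math. Ann. 360 (2014).
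\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).
\bibitem{PT} H. Prasad and V. Tewary, \emph{Local boundedness of variational solutions to nonlocal double phase parabolic equations}, arXiv:2112.02345.
\bibitem{S} M. Strunk, \emph{Gradient regularity for widely degenerate parabolic equations}, arXiv:2510.07999.
\bibitem{T1} S. Tsubouchi, \emph{A weak solution to a perturbed one-Laplace system by $p$-Laplacian is continuously differentiable}, Math. Ann. 388 (2024).
\bibitem{T2} S. Tsubouchi, \emph{Continuity of the spatial gradient of weak solutions to very singular parabolic equations involving the one-Laplacian}, arXiv:2306.06868.
\bibitem{T3} S. Tsubouchi, \emph{Gradient continuity for the parabolic $(1,p)$-Laplace equation under the subcritical case}, arXiv:2402.04951.
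\bibitem{T} S. Tsubouchi, \emph{Gradient continuity for the parabolic $(1,p)$-Laplace system}, arXiv:2503.16808.
\end{thebibliography}
\end{document}
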